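# Sharp Bounds on Dissipation from Nonpredictive Information in Coupled Markovian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** A system driven by a fluctuating environment stores information about that environment, and the part that fails to predict the future sets a minimum on dissipation. Calculations on two-state models have suggested that at steady state this nonpredictive information also sets a maximum. Here we prove such a converse for Markovian systems and environments with any finite number of states, at any driving strength. For every reversible environment we find the exact infimum of the ratio of nonpredictive information to dissipation, given the system's longest commute times. The infimum is fixed by one eigenvalue and is approached by a weakly driven two-state system. This proves the earlier bound for symmetric switching and disproves its conjectured many-state form. For irreversible environments we determine the optimal constant within a factor of two.

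**Keywords:** dissipation; nostalgia; learning rate; informational efficiency; commute time; weak driving.

## 1. Introduction

Since Landauer's analysis of erasure [1], thermodynamics has supplied many lower bounds on the cost of handling information. One of them concerns a system that responds to a random environment and so acquires a record of it. Part of that record says nothing about the environment's future. Still et al. [2] showed that the dissipated work is at least this nonpredictive information, or *nostalgia*. At steady state the nostalgia rate equals the learning rate of a sensor, and its ratio to dissipation is the sensor's informational efficiency [3–5].

Quenneville and Sivak [6] asked how small this ratio can be. For a two-state system in a two-state environment they calculated its weak-driving limit, and observed numerically that stronger driving only raises it. They conjectured a similar bound for more states, in terms of averaged transition rates.

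Later work has mostly strengthened the lower bound on dissipation, which limits the efficiency from above [7,8]. Lower bounds on subsystem efficiencies are known for machines that deliver work, but they require the machine's input and output powers [9,10]. Entropy production has also been bounded from above through dynamical activity and the largest ratio of rates [11], and from below through the lag of a network's output [12]. We know of no earlier proof of the bound of Ref. [6], and of no valid many-state version.

Here we solve this problem for arbitrary finite systems in arbitrary finite reversible environments, with the optimal constant for each environment (Eq. (15)). We then treat irreversible environments, finite time steps, and large systems. Table 1 collects the results.

## 2. Theoretical Background

Let the environment $X_t$ be an irreducible Markov jump process on a finite set $\mathcal X$, with rate $K_{xx'}$ from $x$ to $x'$. Its exit rates are $\kappa_x=-K_{xx}>0$ and its stationary distribution is $\mu$. The time-reversed generator $\tilde K_{xx'}=\mu_{x'}K_{x'x}/\mu_x$ has the same exit rates. The environment is *reversible* if $\tilde K=K$, as holds for every two-state or birth–death process.

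While $X_t=x$, the system $Y_t$ moves on a finite set $\mathcal Y$ with an irreducible generator $L^x$. This generator obeys detailed balance with respect to $\pi_x(y)\propto e^{-\beta E(x,y)}$. These dynamics are the $\Delta t\to0$ limit of the alternating work and relaxation steps of Refs. [2,6], to which we return in Section 3.5.

The nostalgia is the difference of mutual informations $I_{\rm nos}=I[X_t,Y_t]-I[X_{t+\Delta t},Y_t]$. Ref. [2] showed that it cannot exceed the dissipation over the same step, so that at steady state
$$\phi\equiv\frac{I_{\rm nos}}{\beta\langle W_{\rm diss}\rangle}\le1 .\tag{1}$$
We assume throughout that the dissipation is nonzero.

A dot denotes summation over $y$, and $\langle u,v\rangle=\sum_x\mu_xu_xv_x$. We write $D(r\|p)=r\cdot\ln(r/p)$ for relative entropy, $\operatorname{osc}f=\max f-\min f$, and $\Lambda[\,\cdot\,]$ for the largest eigenvalue of a matrix.

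Let $p_x>0$ be the steady-state distribution of $Y_t$ given $X_t=x$. The stationary master equation is
$$-p_xL^x=j_x\equiv\sum_{x'}\tilde K_{xx'}\,p_{x'} .\tag{2}$$
To first order, the distribution of $Y_t$ given $X_{t+\Delta t}=x$ is $p_x+j_x\Delta t$. At steady state all work is dissipated. The nostalgia rate $\ell$, the dissipation rate $w$ in units of $k_{\rm B}T$, and their difference $\sigma$ are therefore
$$\ell=-\sum_x\mu_x\,j_x\cdot\ln p_x,\qquad w=-\sum_x\mu_x\,j_x\cdot\ln\pi_x,\qquad \sigma=\sum_x\mu_x\sigma_x,\quad \sigma_x=j_x\cdot\ln\frac{p_x}{\pi_x}.\tag{3}$$
Here $\sigma$ is the dissipation during relaxation, and $\phi=1/(1+\sigma/\ell)$. Because $\sum_x\mu_x\tilde K_{xx'}=0$, we also have
$$\ell=\sum_x\mu_x\sum_{x'\ne x}\tilde K_{xx'}\,D(p_{x'}\|p_x).\tag{4}$$

## 3. Results

For two system states, Ref. [6] defined the equilibration rate $k^x$ as the harmonic mean of the two transition rates. For an environment switching between $A$ and $B$ at rate $\kappa$ in both directions, its proposed bound is
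$$\phi\ge\frac1{1+\kappa/k_{\rm sys}},\qquad \frac1{k_{\rm sys}}=\frac12\left(\frac1{k^A}+\frac1{k^B}\right).\tag{5}$$

To go beyond two states, let $h^x_y(z)$ be the mean first-passage time from $z$ to $y$ under $L^x$, with $h^x_y(y)=0$. Define half the longest commute time,
$$\tau_x\equiv\tfrac12\max_{y,y'}\left[h^x_y(y')+h^x_{y'}(y)\right].\tag{6}$$
For two states, $\tau_x=1/k^x$. We write $\tau$ for the diagonal matrix with entries $\tau_x$, and seek the smallest $\phi$ compatible with given $K$ and $\tau$.

### 3.1. Two-State Systems

Take $\mathcal Y=\{+,-\}$, and let the rate of leaving state $\pm$ be $1/[\tau_x(1\pm\eta_x)]$ with $|\eta_x|<1$. The commute time is $2\tau_x$, the equilibrium distribution is $\pi_x(\pm)=(1\pm\eta_x)/2$, and the relaxation rate is $\lambda_x=2/[\tau_x(1-\eta_x^2)]$. With $p_x(\pm)=(1\pm b_x)/2$, Eqs. (2) and (3) become
$$\lambda_x(b_x-\eta_x)=(\tilde Kb)_x,\qquad \ell=-\langle\tilde Kb,\operatorname{artanh}b\rangle,\qquad w=-\langle\tilde Kb,\operatorname{artanh}\eta\rangle .$$

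The alternating-level model of Ref. [6] has $\eta_A=-\eta_B=\eta$ and a common $\lambda$. These equations then give
$$\phi=\frac{\operatorname{artanh}\left[\eta\lambda/(\lambda+2\kappa)\right]}{\operatorname{artanh}\eta}.\tag{7}$$
This vanishes as $\eta\to1$ at fixed $\lambda/\kappa$. Relaxation and switching rates alone therefore cannot keep $\phi$ away from zero, which is why we use commute times.

Now take any environment and any nonconstant function $u$ on $\mathcal X$, and set $\eta=\epsilon\,(u-\tfrac12\tau\tilde Ku)$. The matrix $2\tau^{-1}-\tilde K$ is strictly diagonally dominant and hence invertible, so $b=\epsilon u+O(\epsilon^3)$. Thus
$$\lim_{\epsilon\to0}\frac\sigma\ell=\frac{\langle\tilde Ku,\tau\tilde Ku\rangle}{-2\langle u,\tilde Ku\rangle}.\tag{8}$$
Let $\Gamma$ be the supremum of this quotient over $u$. For a reversible environment, $-K$ is self-adjoint and positive semidefinite. Substituting $z=(-K)^{1/2}u$ then gives
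$$\Gamma=\tfrac12\Lambda[-\tau K].\tag{9}$$

Weakly driven two-state systems thus come arbitrarily close to $\phi=1/(1+\Gamma)$. The next two sections show that, in a reversible environment, no system falls below this value.

### 3.2. Arbitrary Systems

Fix an environment state and drop the index $x$. Put $f=p/\pi$. We bound $j\cdot\ln f$ using two inequalities.

The first limits the distance from equilibrium:
$$\operatorname{osc}f\le\tau\,\|j\|_1 .\tag{10}$$
It is a first-passage perturbation bound of the type in Ref. [13]. To derive it, note that $(Lh_y)(z)=-1$ for $z\ne y$. The identity $\pi Lh_y=0$ then gives $(Lh_y)(y)=1/\pi(y)-1$. Hence $f(y)-1=pLh_y=-j\cdot h_y$, and
$$f(y)-f(y')=j\cdot(h_{y'}-h_y).$$
The triangle inequality for mean passage times gives $-h_y(y')\le h_{y'}(z)-h_y(z)\le h_{y'}(y)$ for every $z$. So $h_{y'}-h_y$ has oscillation at most $2\tau$. The entries of $j$ sum to zero, and Eq. (10) follows.

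The second inequality holds for any positive distributions $p,\pi$ and any distribution $r$:
$$(r-p)\cdot\ln f\le\operatorname{osc}f\,\sqrt{D(r\|p)/2}.\tag{11}$$
Pinsker's inequality would give this with $\operatorname{osc}\ln f$ in place of $\operatorname{osc}f$. That is not enough at strong driving, where $f$ can be close to zero.

To prove Eq. (11), write $\max f=1+a_+$ and $\min f=1-a_-$. We may assume $a_\pm>0$, since otherwise $f\equiv1$. Let $\xi=\ln f-D(p\|\pi)$. Under $p$ it has mean zero, and $\xi\le\ln(1+a_+)\le a_+$. Since $|\ln f|\le|f^{1/2}-f^{-1/2}|$, its variance satisfies
$$p\cdot\xi^2\le p\cdot(\ln f)^2\le\pi\cdot(f-1)^2\le a_+a_- .\tag{12}$$
The last step is the $\pi$-average of $(1+a_+-f)(f-1+a_-)\ge0$.

We now use the comparison argument of Bennett and Hoeffding [14,15]. Let $Z$ be the mean-zero random variable with values $-a_-$ and $a_+$, whose variance is $a_+a_-$. For $s>0$, let $Q(z)$ be the quadratic that is tangent to $e^{sz}$ at $-a_-$ and meets it at $a_+$.

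The interpolation remainder $e^{sz}-Q(z)$ is a positive multiple of $(z+a_-)^2(z-a_+)$, so $e^{sz}\le Q(z)$ for all $z\le a_+$. The leading coefficient of $Q$ is positive by convexity. Therefore
$$p\cdot e^{s\xi}\le p\cdot Q(\xi)\le\mathbb E\,Q(Z)=\mathbb E\,e^{sZ}\le e^{s^2(a_++a_-)^2/8},$$
where the last step is Hoeffding's lemma [15]. The Gibbs variational inequality gives
$$s\,(r-p)\cdot\ln f=s\,r\cdot\xi\le D(r\|p)+\ln\left(p\cdot e^{s\xi}\right).\tag{13}$$
Dividing by $s$ and minimizing over $s>0$ proves Eq. (11).

Now suppose that $r_x=p_x+\theta_xj_x$ is a positive distribution for some $\theta_x>0$. Equations (10) and (11) give
$$\sigma_x\le\frac{\tau_x}{\theta_x^2}\,\|r_x-p_x\|_1\sqrt{D(r_x\|p_x)/2}.$$
Pinsker's inequality $\|r-p\|_1^2\le2D$ holds for either order of the arguments of $D$. Using one order directly, and the other with the arithmetic–geometric mean inequality, we obtain
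$$\sigma_x\le\frac{\tau_x}{\theta_x^2}D(r_x\|p_x)\qquad\text{and}\qquad\sigma_x\le\frac{\tau_x}{2\theta_x^2}J_x ,\tag{14}$$
where $J_x\equiv D(r_x\|p_x)+D(p_x\|r_x)=(p_x-r_x)\cdot\ln(p_x/r_x)$.

### 3.3. Arbitrary Reversible Environments

Our main result is the following. *For every reversible environment and every system, at any driving strength,*
$$\boxed{\;\phi\ge\frac1{1+\tfrac12\Lambda[-\tau K]}\;}\tag{15}$$
*For each $K$ and each choice of the $\tau_x$, the right-hand side is the infimum of $\phi$ over all systems.*

Section 3.1 showed that this value is approached, so only the inequality remains. Its proof uses one more entropy inequality.

Let $P$ be a stochastic matrix and $m_x>0$ weights such that $S_{xx'}=m_xP_{xx'}$ is symmetric and positive semidefinite. Then for every positive function $u$, with $v=Pu$,
$$\sum_xm_x(u_x-v_x)\ln v_x\ge0 .\tag{16}$$
When $P$ is the exponential of a reversible generator, Eq. (16) is equivalent to the relaxation bound of Shiraishi and Saito [16]. The matrix we need is singular and is not such an exponential, so we give a direct proof.

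Put $U=\sum_xm_xu_x=\sum_xm_xv_x$, and define the vectors $g=u/\sqrt v$ and $g'=\sqrt v$. We use $\ln z\le2\sqrt z-2$, followed by positive semidefiniteness:
$$\sum_xm_x(v_x-u_x)\ln v_x=\sum_{x,x'}S_{xx'}u_x\ln\frac{v_{x'}}{v_x}\le2g^{\mathsf T}Sg'-2U\le g^{\mathsf T}Sg+g'^{\mathsf T}Sg'-2U .$$
The entries of $S$ are nonnegative, so the arithmetic–geometric mean inequality gives
$$g^{\mathsf T}Sg\le\sum_{x,x'}S_{xx'}\frac{u_xu_{x'}}2\left(\frac1{v_x}+\frac1{v_{x'}}\right)=U,\qquad g'^{\mathsf T}Sg'\le\sum_{x,x'}S_{xx'}\frac{v_x+v_{x'}}2=U .$$
This proves Eq. (16).

To prove Eq. (15), take $\Gamma$ from Eq. (9) and choose
$$\theta_x=\frac{\tau_x}{2\Gamma},\qquad P=I+\frac{\tau K}{2\Gamma},\qquad m_x=\frac{\mu_x}{\theta_x}.$$
Reversibility makes $S$ symmetric. The eigenvalues of $P$ lie in $[0,1]$ by Eq. (9), so $S$ is positive semidefinite. In particular, the diagonal of $P$ is nonnegative. Its off-diagonal entries are nonnegative and its rows sum to one, so $P$ is stochastic.

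It follows that $r_x=p_x+\theta_xj_x=\sum_{x'}P_{xx'}p_{x'}$ is a positive distribution. The second inequality of Eq. (14) gives
$$\sigma\le\Gamma\sum_xm_xJ_x .$$
On the other hand, Eq. (3) gives
$$\ell=\sum_xm_x(p_x-r_x)\cdot\ln p_x=\sum_xm_xJ_x+\sum_xm_x(p_x-r_x)\cdot\ln r_x .$$
The last sum is nonnegative, by Eq. (16) applied to $u_x=p_x(y)$ for each $y$. Hence $\sigma\le\Gamma\ell$, which is Eq. (15).

For two environment states, $-\tau K$ has rank one, so its largest eigenvalue is its trace:
$$\inf\phi=\left[1+\tfrac12(\kappa_A\tau_A+\kappa_B\tau_B)\right]^{-1}.\tag{17}$$
With $\kappa_A=\kappa_B$, this proves Eq. (5) and extends it to any number of system states.

For other environments, Ref. [6] proposed replacing $\kappa/k_{\rm sys}$ by $\bar\kappa\sum_x\mu_x/k^x$, where $\bar\kappa$ is the arithmetic mean of the exit rates (its Eqs. (13)–(16)). For two states, Eq. (17) instead gives $\bar\kappa(\mu_B/k^A+\mu_A/k^B)$, so the weights printed there must be interchanged. For example, take $\kappa_A=1.8\bar\kappa$, $\kappa_B=0.2\bar\kappa$, $k^A=\bar\kappa$ and $k^B=9\bar\kappa$. The proposed bound is $5/6$, while the true infimum is $45/86$.

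With more states, no choice of weights rescues the conjecture. Let the environment be a hub joined to $N$ outer states, with every transition rate equal to $\kappa$, and let $k^x=k$ for all $x$. The eigenvalues of $-K$ are $0$, $\kappa$ and $(N+1)\kappa$. Therefore
$$\Gamma=\frac{N+1}2\,\frac\kappa k,\qquad\text{whereas}\qquad\frac{\bar\kappa}k=\frac{2N}{N+1}\,\frac\kappa k .$$
The conjecture fails for every $N\ge2$, by a factor that grows without limit. For three states and $k=\kappa$, it asserts $\phi\ge3/7$, while the infimum is $2/5$.

### 3.4. Irreversible Environments

*For every environment, reversible or not,*
$$\frac1{1+\max_x\kappa_x\tau_x}\le\inf\phi\le\frac1{1+\tfrac12\max_x\kappa_x\tau_x},\tag{18}$$
*where the infimum is over all systems with the given $\tau_x$.*

For the left inequality, take $\theta_x=1/\kappa_x$. Then $r_x=\sum_{x'\ne x}\tilde K_{xx'}p_{x'}/\kappa_x$ is the distribution of the system at the moment the environment enters $x$. Convexity of $D$ and Eq. (4) give
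$$\sum_x\mu_x\kappa_xD(r_x\|p_x)\le\ell .\tag{19}$$
The first inequality of Eq. (14) now gives $\sigma\le\ell\max_x\kappa_x\tau_x$.

For the right inequality, let $u$ in Eq. (8) be the indicator of $x$. The numerator is at least $\mu_x\tau_x\kappa_x^2$ and the denominator equals $2\mu_x\kappa_x$.

The left inequality is an equality for a one-way cycle with constant $\kappa_x$ and $\tau_x$. There $(\tilde Ku)_x=\kappa(u_{x-1}-u_x)$, and the quotient (8) equals $\kappa\tau$ for every nonconstant $u$.

One might expect $\sigma\le\Gamma\ell$ to hold in general, with $\Gamma$ the supremum of Eq. (8). The following example shows that it does not.

Take six environment states, and let $\Pi$ be the matrix with all entries $1/6$. Let $A$ be antisymmetric with $A_{12}=A_{23}=A_{31}=1$ and with zero rows and columns $4,5,6$. For small $\alpha>0$,
$$\tilde K=(I-\alpha A)^{-1}(\Pi-I)$$
is a generator with positive rates and uniform $\mu$. Any $v=\tilde Ku$ has mean zero and satisfies $(I-\alpha A)v=\Pi u-u$. Thus $\langle v,v\rangle=-\langle u,v\rangle$, and $\Gamma=\tau/2$ whenever all the $\tau_x$ equal $\tau$.

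Take four system states $y=(y_1,y_2)\in\{\pm1\}^2$, and define
$$\chi=(y_1,\,y_2,\,y_1y_2,\,-y_1,\,-y_2,\,-y_1y_2),\qquad u=-\chi+\alpha A\chi,\qquad p_x=\tfrac14(1+\epsilon u_x).$$
Then $j_x=\epsilon\chi_x/4$. Set $\pi_x=p_x/(c_x+\epsilon\chi_x/2)$, where normalization gives $c_x=1+O(\epsilon^2)$.

Let $L^x_{yy'}=C^x_{yy'}/\pi_x(y)$ for $y'\ne y$. The conductance $C^x_{yy'}$ is $1/8$ if $\chi_x(y)\ne\chi_x(y')$ and $C_0$ otherwise. These rates obey detailed balance and solve Eq. (2) for every $C_0>0$. Commute times equal effective resistances [17], so the $\tau_x$ share a common value that tends to $1$ as $C_0\to\infty$.

The uniform average of $\chi_xu_x^2$ over $y$ is $-2\alpha^2$ for $x\le3$ and zero otherwise. Expanding Eq. (3) gives, independently of $C_0$,
$$\sigma=\tfrac12\epsilon^2+O(\epsilon^4),\qquad\ell=\epsilon^2-\tfrac12\alpha^2\epsilon^3+O(\epsilon^4).$$
Choosing $\epsilon>0$ small and then $C_0$ large gives $\sigma/\ell>\Gamma$. The reversibility assumption of Section 3.3 therefore cannot be dropped.

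### 3.5. Finite Time Steps

Let the environment step with an irreducible, aperiodic, reversible transition matrix $R$. Let the system then step with an irreducible matrix $M^x$ that obeys detailed balance and has no negative eigenvalue, as is true of $M^x=e^{L^x\Delta t}$. Define $\tau_x$ by Eq. (6), with each step lasting $\Delta t$, and put
$$n_x=\frac{\tau_x}{\Delta t}-1,\qquad\Gamma_\Delta=\Lambda\left[n\,(I-R)(I+R)^{-1}\right],$$
where $n$ is diagonal. *If $\Gamma_\Delta\le\min_xn_x$, then*
$$\phi\ge\frac1{1+\Gamma_\Delta}.\tag{20}$$
*This is the infimum over such systems when every $n_x>1$.*

At fixed rates, the conditions hold for all sufficiently small $\Delta t$. For symmetric two-state switching with probability $\kappa\Delta t$, Eq. (20) reads
$$\phi\ge\frac{1-\kappa\Delta t}{1-2\kappa\Delta t+\kappa/k_{\rm sys}},$$
which is the finite-step bound proposed in Ref. [6].

For the proof, let $q_x=\sum_{x'}R_{xx'}p_{x'}$, so that stationarity reads $p_x=q_xM^x$. Each $M^x$ is irreducible with positive diagonal, so $p_x>0$. Define $d_x=q_x-p_x$, $p_x^s=p_x+sd_x$ and $F_x(s)=p_x^s\cdot\ln p_x^s$. Then
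$$I_{\rm nos}=\sum_x\mu_x[F_x(0)-F_x(1)],\qquad\beta\langle W_{\rm diss}\rangle-I_{\rm nos}=\sum_x\mu_x\Sigma_x,\qquad\Sigma_x=\int_0^1d_x\cdot\ln\frac{p^s_x}{\pi_x}\,ds .$$

We first bound the nostalgia from below. Put $B=I-R$ and $\theta_x=\frac12+n_x/(2\Gamma_\Delta)$, so that $\theta_x\ge1$. The definition of $\Gamma_\Delta$ gives $B^{1/2}nB^{1/2}\le\Gamma_\Delta(I+R)$ as self-adjoint operators for $\langle\cdot,\cdot\rangle$. Hence $B^{1/2}\theta B^{1/2}\le I$.

As in Section 3.3, $P=I-\theta B$ then satisfies the hypotheses of Eq. (16) with $m_x=\mu_x/\theta_x$. So $r_x=p_x+\theta_xd_x$ is a positive distribution, and $\sum_x\mu_xF_x'(\theta_x)\le0$. Consequently
$$I_{\rm nos}\ge\sum_x\mu_x\int_0^1\left[F_x'(\theta_x)-F_x'(s)\right]ds=\sum_x\mu_x\int_0^{\theta_x}\min(z,1)\,F_x''(z)\,dz .\tag{21}$$

Next we fix $x$, drop the index, and refine Eq. (10) to
$$\operatorname{osc}(p^s/\pi)\le(n-1+2s)\,\delta,\qquad\delta=\|d\|_1,\quad0\le s\le1 .\tag{22}$$
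Let $\varphi_i$ be the nonconstant $\pi$-orthonormal eigenfunctions of $M$, with eigenvalues $0\le\zeta_i<1$. Expanding $p=qM$ in them gives $p^s/\pi-1=Gd$, where
$$G=\sum_i\left(\frac{\zeta_i}{1-\zeta_i}+s\right)\varphi_i\varphi_i^{\mathsf T}$$
is positive semidefinite.

The mean number of steps in a commute between $y$ and $y'$ is $\sum_i[\varphi_i(y)-\varphi_i(y')]^2/(1-\zeta_i)$ [17]. For $y\ne y'$, completeness gives $\sum_i[\varphi_i(y)-\varphi_i(y')]^2=1/\pi(y)+1/\pi(y')\ge4$. Every difference $e$ of two coordinate vectors therefore satisfies
$$e^{\mathsf T}Ge\le2(n+1)-4(1-s)=2(n-1+2s).$$
In particular $n\ge1$. By the Cauchy–Schwarz inequality, the same bound holds for $|e^{\mathsf T}Ge'|$ with any two such differences. Since $d$ is $\delta/2$ times a convex combination of them, Eq. (22) follows.

Finally we bound $\Sigma$. By Cauchy–Schwarz, $F''(z)=\sum_yd(y)^2/p^z(y)=\delta^2+g(z)$ with $g\ge0$. Taylor's formula gives
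$$D(r\|p^s)=\frac{(\theta-s)^2}2\left[\delta^2+2\bar g(s)\right],\qquad\bar g(s)=\int_s^\theta\frac{\theta-z}{(\theta-s)^2}\,g(z)\,dz .$$
Apply Eq. (11) to $p^s$ and $r$. Using Eq. (22) and $\delta\sqrt{\delta^2+2\bar g}\le\delta^2+\bar g$, we find
$$\Sigma\le\frac12\int_0^1(n-1+2s)\left[\delta^2+\bar g(s)\right]ds=\frac n2\delta^2+\frac12\int_0^\theta\omega(z)g(z)\,dz .$$
With $c=\min(z,1)$, the weight $\omega$ satisfies
$$\omega(z)=(\theta-z)\int_0^c\frac{n-1+2s}{(\theta-s)^2}\,ds\le\frac{(n-1)c}\theta+2c-2(\theta-c)\ln\frac\theta{\theta-c}.$$
Since $\ln[\theta/(\theta-c)]\ge2c/(2\theta-c)$ and $c\le1$,
$$\omega(z)\le\frac{(n-1)c}\theta+\frac{2c^2}{2\theta-c}\le\frac{2nc}{2\theta-1}=2\Gamma_\Delta\,c .$$
Also $n/2=\Gamma_\Delta\int_0^\theta\min(z,1)\,dz$. Hence $\Sigma\le\Gamma_\Delta\int_0^\theta\min(z,1)F''(z)\,dz$. Comparison with Eq. (21) proves Eq. (20).

To approach the bound, take two system states with flip probabilities $\Delta t/[\tau_x(1\pm\eta_x)]$ and $\eta=\epsilon[Ru+\frac12(n+I)Bu]$. Their transition matrices have no negative eigenvalue when $n_x>1$ and $\epsilon$ is small. The stationary bias is $\epsilon u+O(\epsilon^3)$, and to leading order
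$$I_{\rm nos}=\tfrac12\epsilon^2\langle u,(I-R^2)u\rangle,\qquad\sum_x\mu_x\Sigma_x=\tfrac12\epsilon^2\langle Bu,nBu\rangle .$$
The second is $\Gamma_\Delta$ times the first when $(I+R)u$ is a leading eigenvector of $nB(I+R)^{-1}$.

### 3.6. Beyond Commute Times

In a many-body system, commute times can grow exponentially with the number of components even when relaxation is fast. A variant of the argument covers this case. Return to continuous time, let $\lambda_x$ be the spectral gap of $L^x$, and put $H_x=-\ln\min_y\pi_x(y)$. *For every environment,*
$$\phi\ge\left\{1+\max_x\left[\tfrac23H_x+(H_x+2)^2\frac{\kappa_x}{\lambda_x}\right]\right\}^{-1}.\tag{23}$$
Thus $1/\phi$ grows at most polynomially with system size whenever $H_x$ and $\kappa_x/\lambda_x$ do. Equation (7) shows that a bound in terms of $\kappa_x/\lambda_x$ alone is impossible.

For the proof, fix $x$. Take $r$ as in Eq. (19) and $\xi$ as in Section 3.2, so that $\xi\le\ln f\le H$. The function $z/(1-e^{-z/2})$ is positive and increasing, and at $z=H$ it is at most $H+2$. Hence $f(\ln f)^2\le(H+2)^2(\sqrt f-1)^2$.

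Let $\mathcal E$ be the Dirichlet form of $L$. The standard inequality $\mathcal E(f,\ln f)\ge4\mathcal E(\sqrt f,\sqrt f)$ [18] and the definition of the gap give
$$\sigma_x=\mathcal E(f,\ln f)\ge4\lambda\left[1-(\pi\cdot\sqrt f)^2\right]\ge2\lambda\,\pi\cdot(\sqrt f-1)^2 .$$
So the variance $V$ of $\xi$ under $p$ is at most $(H+2)^2\sigma_x/(2\lambda)$.

Bernstein's bound for a centered variable $\xi\le H$ states that $\ln(p\cdot e^{s\xi})\le Vs^2/[2(1-Hs/3)]$ for $0<s<3/H$ [19]. Insert it in Eq. (13), optimize over $s$, and write $D=D(r\|p)$:
$$\sigma_x\le\kappa\sqrt{2VD}+\tfrac13\kappa HD\le\tfrac12\sigma_x+\frac{(H+2)^2\kappa^2}{2\lambda}D+\tfrac13\kappa HD .$$
Solving for $\sigma_x$ and summing with Eq. (19) proves Eq. (23).

**Table 1. Lower bounds on the nostalgia–dissipation ratio.** Each row states $\phi\ge1/(1+C)$, for any finite number of states and any driving strength.

| Setting | $C$ | Sharpness |
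|---|---|---|
| Reversible environment | $\frac12\Lambda[-\tau K]$ | Optimal for every $K$ and $\tau$ |
| Any environment | $\max_x\kappa_x\tau_x$ | Within a factor of two; optimal for uniform one-way cycles |
| Finite steps, as in Section 3.5 | $\Gamma_\Delta$ | Optimal when every $n_x>1$ |
| Any environment, spectral gaps given | $\max_x[\frac23H_x+(H_x+2)^2\kappa_x/\lambda_x]$ | Not claimed optimal |

## 4. Discussion

Ref. [2] identified nostalgia as an unavoidable part of dissipation, and Ref. [6] gave evidence that in two-state models it cannot be an arbitrarily small part. For reversible environments the relation is now two-sided and general:
$$\ell\le w\le\left(1+\tfrac12\Lambda[-\tau K]\right)\ell .$$
At given longest commute times, neither extra internal states nor stronger driving can push the efficiency below what weakly driven two-state systems already approach. When the $\tau_x$ are equal, the worst case is a system coupled to the environment's fastest mode. An average of exit rates can miss that mode, which is why the earlier conjecture fails.

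Equation (18) also shows that $\phi\to1$ whenever $\max_x\kappa_x\tau_x\to0$, uniformly in system size and driving strength. This is consistent with the vanishing learning rate that Ref. [5] found for nearly deterministic cyclic signals, because the exit rates diverge in that limit.

The proofs of Eqs. (15) and (18) never use detailed balance of the system. They hold for any irreducible $L^x$ with stationary distribution $\pi_x$. For a fuel-consuming sensor, $w$ is then the excess heat rate of Hatano and Sasa [20], and the bounds do not cover the housekeeping heat.

The exact infimum for a general irreversible environment remains open, and Section 3.4 shows that it can lie below the two-state weak-driving value. We have also not determined whether the step-size and eigenvalue conditions of Section 3.5 are necessary.

## References

1. Landauer, R. Irreversibility and heat generation in the computing process. *IBM J. Res. Dev.* **1961**, *5*, 183–191.
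2. Still, S.; Sivak, D.A.; Bell, A.J.; Crooks, G.E. Thermodynamics of prediction. *Phys. Rev. Lett.* **2012**, *109*, 120604.
3. Barato, A.C.; Hartich, D.; Seifert, U. Efficiency of cellular information processing. *New J. Phys.* **2014**, *16*, 103024.
4. Horowitz, J.M.; Esposito, M. Thermodynamics with continuous information flow. *Phys. Rev. X* **2014**, *4*, 031015.
5. Brittain, R.A.; Jones, N.S.; Ouldridge, T.E. What we learn from the learning rate. *J. Stat. Mech.* **2017**, 063502.
6. Quenneville, M.E.; Sivak, D.A. Energy dissipation and information flow in coupled Markovian systems. arXiv:1807.00116. All statements about this work refer to the July 2018 preprint.
7. Su, S.; Pan, O.; Xia, S.; Chen, J.; Uchiyama, C. Theoretical bound of the efficiency of learning. arXiv:2209.08096.
8. Matsumoto, K.; Sasa, S.-i.; Dechant, A. Learning rate matrix and information-thermodynamic trade-off relation. arXiv:2504.09981.
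9. Leighton, M.P.; Sivak, D.A. Inferring subsystem efficiencies in bipartite molecular machines. *Phys. Rev. Lett.* **2023**, *130*, 178401.
10. Xia, S.; Han, S.; Pan, O.; Pan, Y.; Chen, J.; Su, S. Efficiency bounds for bipartite information-driven thermodynamic systems. arXiv:2407.02848.
11. Nishiyama, T.; Hasegawa, Y. Upper bound for entropy production in Markov processes. arXiv:2306.15251.
12. Chen, S.W.; Limmer, D.T. Entropy production bounds the accuracy of computation in Markov networks. arXiv:2608.23764.
13. Cho, G.E.; Meyer, C.D. Markov chain sensitivity measured by mean first passage times. *Linear Algebra Appl.* **2000**, *316*, 21–28.
14. Bennett, G. Probability inequalities for the sum of independent random variables. *J. Am. Stat. Assoc.* **1962**, *57*, 33–45.
15. Hoeffding, W. Probability inequalities for sums of bounded random variables. *J. Am. Stat. Assoc.* **1963**, *58*, 13–30.
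16. Shiraishi, N.; Saito, K. Information-theoretical bound of the irreversibility in thermal relaxation processes. *Phys. Rev. Lett.* **2019**, *123*, 110603.
17. Aldous, D.; Fill, J.A. *Reversible Markov Chains and Random Walks on Graphs*; unfinished monograph, 2002; Chapter 3.
18. Diaconis, P.; Saloff-Coste, L. Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **1996**, *6*, 695–750.
19. Boucheron, S.; Lugosi, G.; Massart, P. *Concentration Inequalities*; Oxford University Press, 2013; Chapter 2. The use of Eq. (13) to turn moment bounds into relative-entropy bounds is the transportation lemma of its Chapter 4.
20. Hatano, T.; Sasa, S.-i. Steady-state thermodynamics of Langevin systems. *Phys. Rev. Lett.* **2001**, *86*, 3463–3466.
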